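\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\hat{\mathfrak{u}}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}

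\begin{document}

\title[Exterior square $L$-functions without genericity]{Zeta integrals for the local exterior square $L$-function of every irreducible representation of $GL_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field. Jo proved that the Jacquet--Shalika exterior square $L$-function of an irreducible representation $\pi$ of $GL_m(F)$ is the Artin $L$-function of the exterior square of its Langlands parameter. A non-generic $\pi$ has no Jacquet--Shalika integrals, and its $L$-function is defined to be that of its standard module. We remove this convention. We write the Jacquet--Shalika integrals as integrals of matrix coefficients against a space of functions on $GL_m(F)$ that does not depend on $\pi$. For every irreducible $\pi$, generic or not, the integrals of its own matrix coefficients against this space have the Artin $L$-function as greatest common divisor. The space is stable under a Fourier transform, and it is the space of compactly supported sections of a sheaf on a reductive monoid, as the program of Braverman, Kazhdan and Ng\^o predicts. We prove these properties for every homogeneous representation of $GL_m(\C)$ of positive degree, over every non-archimedean local field.
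\end{abstract}

\maketitle

\section{Introduction}

In 1990 Jacquet and Shalika \cite{JaSh90} attached to the Whittaker model of a generic representation $\pi$ of $GL_m$ a family of integrals representing the exterior square $L$-function. Over a $p$-adic field $F$ with residue field of order $q$, these integrals span a fractional ideal $\mathcal{J}(\pi)$ of $\C[q^{\pm s}]$, whose normalized generator is written $L(s,\pi,\wedge^2)$. Kewat and Raghunathan \cite{KeRa12} identified this generator for square integrable $\pi$. Using derivatives and exceptional poles, Jo \cite{Jo20} then proved that
\begin{equation}\label{Jo}
 L(s,\pi,\wedge^2)=L(s,\wedge^2(\phi))
\end{equation}
for every irreducible admissible $\pi$ with Langlands parameter $\phi$.

The theory has grown in several directions. Jo \cite{Jo23} treated local fields of odd characteristic. Raghunathan \cite{Ra26} showed that the $\varepsilon$-factor in the functional equation of \cite{Ma14,CoMa15} is the Artin $\varepsilon$-factor. The archimedean theory is due to Jiang, Liu, Sun and Tian \cite{JLST26} and to Jo and Yadav \cite{JoYa26}. All of this work takes place in Whittaker models. When $\pi$ is not generic, the left side of \eqref{Jo} does not come from integrals on $\pi$. It is \emph{defined} to be the $L$-function of the standard module of which $\pi$ is the Langlands quotient.

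The standard $L$-function needs no such convention, since Godement and Jacquet \cite{GoJa72} integrate matrix coefficients against Schwartz functions on the space of matrices. Braverman and Kazhdan \cite{BrKa00} and Ng\^o \cite{Ng20} proposed that every representation of the dual group has a similar theory, with a reductive monoid in place of the matrices. Bouthier, Ng\^o and Sakellaridis \cite{BNS16} described the unramified test function geometrically. Bezrukavnikov, Braverman, Finkelberg and Kazhdan \cite{BBFK} defined a space of test functions by means of perverse sheaves, and showed that it gives the expected $L$-function for representations with an Iwahori fixed vector. Getz, Guti\'errez Terradillos, Hosseinijafari, Slipper, Xi and Yao \cite{Ge25} constructed a Fourier transform and a Schwartz space for general reductive groups by spectral methods.

In this paper we prove \eqref{Jo} for all irreducible $\pi$ with a left side defined by integrals on $\pi$ itself. Consider functions $\varphi$ on $GL_m(F)$ which are bi-invariant under some open subgroup and have compact support in each set $\{|\det g|\geq\epsilon\}$ with $\epsilon>0$. For a matrix coefficient $f$ put
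\[
 Z(s,\varphi,f)=\int_{GL_m(F)}\varphi(g)f(g)|\det g|^{s/2}\,dg,
\]
at first as a formal Laurent series in $q^{-s/2}$. Let $\cS_{\wedge^2}$ consist of those $\varphi$ whose integrals against each irreducible \emph{generic} representation $\tau$ lie in $\C[q^{\pm s/2}]\mathcal{J}(\tau)$. Our results are the following.

\vskip.1in
\noindent\textbf{Jacquet--Shalika integrals}\par
Every Jacquet--Shalika integral is an integral $Z(s,\varphi,f)$ with $\varphi\in\cS_{\wedge^2}$. The function $\varphi$ depends only on the level of the Whittaker function and, for even $m$, on the auxiliary Schwartz function. It does not depend on the representation.

\vskip.1in
\noindent\textbf{The $L$-function}\par
Let $\pi$ be any irreducible admissible representation of $GL_m(F)$, with parameter $\phi$. As $\varphi$ runs over $\cS_{\wedge^2}$ and $f$ over the matrix coefficients of $\pi$, the integrals $Z(s,\varphi,f)$ converge for $\mathrm{Re}(s)$ large and span $L(s,\wedge^2(\phi))\,\C[q^{\pm s/2}]$.

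\vskip.1in
\noindent\textbf{The Schwartz space}\par
The space $\cS_{\wedge^2}$ has a Fourier transform, which gives the functional equation for all $\pi$. Its elements have compact support in a monoid, and it is stable under multiplication by locally constant functions on that monoid.

\vskip.1in
The definition of $\cS_{\wedge^2}$ mentions neither non-generic representations nor the Langlands classification, and it imposes only upper bounds on poles. Yet the space has to separate representations with the same cuspidal support. With $\zeta(s)=(1-q^{-s})^{-1}$, it gives $\zeta(s)\zeta(s+2)$ for the Steinberg representation of $GL_4$, and
\[
 \zeta(s-2)\zeta(s-1)\zeta(s)^2\zeta(s+1)\zeta(s+2)
\]
for the trivial representation.

Only the first of the three results is special to the exterior square. Let $V$ be an algebraic representation of $GL_m(\C)$ of \emph{degree} $d\geq1$, meaning that a scalar matrix $t$ acts by $t^d$. Define $Z(s,\varphi,f)$ with $|\det g|^{s/d}$, and define $\cS_V$ as above, with the Artin $L$-function of $V(\phi_\tau)$ in place of $\mathcal{J}(\tau)$. For $V=\wedge^2$ the two definitions agree, by the generic case of \eqref{Jo}. Let $\cM_V$ be the monoid of \cite{BrKa00,Ng20}, which we recall in Section~5.

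\begin{theorem*}
Let $F$ be a non-archimedean local field of any characteristic, and let $\pi$ be an irreducible admissible representation of $GL_m(F)$ with Langlands parameter $\phi$.
\begin{enumerate}
\item[(i)] The integrals $Z(s,\varphi,f)$, for $\varphi\in\cS_V$ and $f$ a matrix coefficient of $\pi$, converge absolutely for $\mathrm{Re}(s)$ large and span $L(s,V(\phi))\,\C[q^{\pm s/d}]$.
\item[(ii)] For each nontrivial additive character $\psi$ there is an automorphism $\varphi\mapsto\hat\varphi$ of $\cS_V$, independent of $\pi$, such that, with $f^\vee(g)=f(g^{-1})$,
\[
 \frac{Z(1-s,\hat\varphi,f^\vee)}{L(1-s,V(\phi)^\vee)}=\varepsilon(s,V(\phi),\psi)\frac{Z(s,\varphi,f)}{L(s,V(\phi))}.
\]
\item[(iii)] The support of each $\varphi\in\cS_V$ is relatively compact in $\cM_V(F)$, and $\cS_V$ is stable under multiplication by locally constant functions on $\cM_V(F)$.
\end{enumerate}
\end{theorem*}

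The idea of defining a Schwartz space spectrally is not new, and neither is the construction of the Fourier transform in (ii); see \cite{BrKa00,Ge25}. To our knowledge, (i) for arbitrary irreducible representations and the multiplication property in (iii) are new. The proof of (i) uses an equivariant class on a variety of pairs $(N,v)$ with $Nv=0$, and is close in spirit to the use of coherent sheaves in \cite{BBFK}. The proof of (iii) uses the asymptotics map of \cite{BeKa15,SaVe17}, which Sakellaridis \cite{Sa18} applied to unramified test functions. We do not compare $\cS_V$ with the particular spaces proposed in \cite{BrKa00,BBFK}, and we do not treat archimedean fields.

Section~2 defines $\cS_V$, bounds the poles by deformation, and proves (ii). Section~3 constructs enough test functions to prove (i). The two halves of (iii) occupy Sections~4 and~5. In Section~6 we realize the Jacquet--Shalika integrals inside $\cS_{\wedge^2}$, and we show that the standard representation gives back exactly the space of Godement and Jacquet.

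\section{Deformations and Zeta Integrals}

Let $F$ be a non-archimedean local field with valuation $\val$, ring of integers $\cO$ and uniformizer $\varpi$. Put $\deg g=\val(\det g)$ and $\nu(g)=|\det g|$. For the sake of induction, $G$ denotes any standard Levi subgroup of $GL_m(F)$, and $\hat G$ is the corresponding subgroup of $GL_m(\C)$. We write $K_0=G(\cO)$. The letter $K$ denotes a principal congruence subgroup of $K_0$, and $e_K$ is its idempotent in the Hecke algebra $\cH=\cH(G)=C_c^\infty(G)$. Parabolic induction and Jacquet modules are normalized.

We use the local Langlands correspondence of \cite{LRS93,HaTa01,He00}. A parameter is a pair $\phi=(\varrho,N)$, where $\varrho:W_F\to\hat G$ is semisimple and $N\in\mathrm{Lie}(\hat G)$ satisfies $\mathrm{Ad}(\varrho(w))N=|w|N$. Let $I$ be the inertia group and $\Fr$ a geometric Frobenius element.

Fix $d\geq1$ and put $T=q^{-s/d}$. Let $V$ be an algebraic representation of $\hat G$ of degree $d$; we allow $V=0$. Given $\phi$, let $V^I_N$ be the kernel of $N$ on $V^I$, and put
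\[
 z(\phi;T)=\det(1-T^d\Fr\mid V^I),\qquad b(\phi;T)=\det(1-T^d\Fr\mid V^I/V^I_N).
\]
Then $L(s,V(\phi))=b(\phi;T)/z(\phi;T)$.

\subsection{The Schwartz space}

Let $\cH^+=\cH^+(G)$ be the convolution algebra of functions $\varphi$ which are bi-invariant under some $K$ and have compact support in $\{\deg\leq n\}$ for every $n$. Let $\varphi_n$ be the restriction of $\varphi$ to $\{\deg=n\}$. For an admissible representation $\pi$ put
\[
 \pi(\varphi;T)=\sum_n\pi(\varphi_n)T^n.
\]
The matrix entries of this series are the formal integrals $Z(s,\varphi,f)$. It is multiplicative in $\varphi$.

\begin{definition*}
The space $\cS_V(G)$ consists of the $\varphi\in\cH^+$ such that $\tau(\varphi;T)/L(s,V(\phi_\tau))$ is a Laurent polynomial in $T$ for every irreducible generic representation $\tau$ of $G$, with parameter $\phi_\tau$.
\end{definition*}

This space contains $\cH$. It is stable under left and right translations and under convolution with $\cH$.

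By a \emph{family} we mean the representations
\[
 \Pi_u=\Ind(\Delta_1\nu^{u_1}\otimes\dots\otimes\Delta_t\nu^{u_t}),\qquad u\in\cD=\bigl(\C/\tfrac{2\pi i}{\log q}\Z\bigr)^t\simeq(\C^\times)^t,
\]
induced from a standard parabolic subgroup of $G$, where the $\Delta_i$ are fixed irreducible quasi-square-integrable representations. The parameter $\phi_u$ of $\Pi_u$ is the sum of the parameters of the $\Delta_i\nu^{u_i}$. The space $V^I_N$ does not depend on $u$, so $L(s,V(\phi_u))^{-1}\in\C[\cD][T]$. A statement holds \emph{in general position} if it holds outside a countable union of proper closed subvarieties of $\cD$.

By \cite{Ze80}, $\Pi_u$ is irreducible and generic in general position. Every irreducible representation is a quotient of some $\Pi_u$ with the same parameter. The irreducible representations with a nonzero $K$-fixed vector are subquotients of members of finitely many families \cite{Be84}. A $K$-bi-invariant element of $\cH$ which acts by zero on those families is therefore zero.

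\begin{lemma}\label{test}
For $\varphi\in\cH^+$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\varphi\in\cS_V(G)$.
\item[(b)] For every family, $\Pi_u(\varphi;T)/L(s,V(\phi_u))$ is a Laurent polynomial in $T$ for $u$ in general position.
\item[(c)] For every family, this quotient has entries in $\C[\cD][T^{\pm1}]$, when $\Pi_u$ is realized on functions on $K_0$.
\item[(d)] For every irreducible $\pi$, the quotient $\pi(\varphi;T)/L(s,V(\phi_\pi))$ is a Laurent polynomial in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The facts just recalled give (c)$\Rightarrow$(d)$\Rightarrow$(a)$\Rightarrow$(b). The quotient in (b) is a series $\sum_nB_n(u)T^n$, where the $B_n$ are matrices of a fixed finite size over $\C[\cD]$. If infinitely many $B_n$ were nonzero, the series would be infinite for $u$ in general position. So (b) implies (c).
\end{proof}

The number $z(\phi_\pi;1)$ depends only on $\varrho$, hence only on the cuspidal support of $\pi$. It is a regular function of unramified twists of that support. It therefore defines an element $z$ of the Bernstein center \cite{Be84}, and $\pi(z*\varphi;T)=z(\phi_\pi;T)\pi(\varphi;T)$. Since $z(\phi;T)$ is a polynomial with constant term $1$, we have $z*e_K=e_K-p$ with $p\in\cH$ supported in positive degrees. The geometric series in $p$ shows that $z$ acts invertibly on $\cH^+$.

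\begin{proposition}\label{converge}
Let $\varphi\in\cS_V(G)$. Then $z*\varphi\in\cH$. In particular $\cS_V(G)=\cH$ if $V=0$. If $f$ is a matrix coefficient of a representation of finite length, then $Z(s,\varphi,f)$ converges absolutely for $\mathrm{Re}(s)$ large.
\end{proposition}

\begin{proof}
By Lemma~\ref{test}(c), $(z*\varphi)_n$ acts by zero on a given family for $n$ large. Only finitely many families matter, so $h=z*\varphi$ has compact support. Let $\|g\|$ be the largest absolute value of an entry of $g$ or $g^{-1}$. Then $f(g)=O(\|g\|^c)$ for some $c>0$. The norm
\[
 h'\longmapsto\int_G|h'(g)|\,\|g\|^c\,\nu(g)^{\mathrm{Re}(s)/d}\,dg
\]
is submultiplicative, and $p$ has norm less than $1$ for $\mathrm{Re}(s)$ large. Then $\varphi=h+p*h+p*p*h+\cdots$ has finite norm.
\end{proof}

\subsection{The local functional equation}

\begin{proposition}\label{fourier}
There is a unique automorphism $\varphi\mapsto\hat\varphi$ of $\cS_V(G)$ such that
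\[
 Z(1-s,\hat\varphi,f^\vee)=\gamma(s,V(\phi_\pi),\psi)\,Z(s,\varphi,f)
\]
for every matrix coefficient $f$ of every irreducible $\pi$. The functions $\nu^{1/(2d)}\varphi$ and $\nu^{1/(2d)}\hat\varphi$ lie in $L^2(G)$ and have the same norm.
\end{proposition}

\begin{proof}
Write $\phi_\pi=\phi=(\varrho,N)$. The number $\varepsilon(0,V(\varrho,0),\psi)$ depends only on the cuspidal support of $\pi$. It is a monomial in the unramified twists of that support, so it defines an element $\varepsilon_0$ of the Bernstein center. Put $h=\varepsilon_0*z*\varphi\in\cH$ and $\hat\varphi=z^{-1}*(\nu^{-1/d}h^\vee)\in\cH^+$. Then
\[
 Z(1-s,\hat\varphi,f^\vee)=\frac{Z(s,h,f)}{z(\phi^\vee;q^{(s-1)/d})}
 =\frac{\varepsilon(s,V(\varrho,0),\psi)\,z(\phi;T)}{z(\phi^\vee;q^{(s-1)/d})}\,Z(s,\varphi,f).
\]
Since $V(\phi^\vee)\simeq V(\phi)^\vee$, the last fraction is $\gamma(s,V(\varrho,0),\psi)$. This equals $\gamma(s,V(\phi),\psi)$, because the $\gamma$-factor of a Weil--Deligne representation does not depend on $N$ (see the formulas in \cite[\S4]{Ta79}). By Lemma~\ref{test}(d) the right side lies in $L(1-s,V(\phi^\vee))\C[T^{\pm1}]$, so $\hat\varphi\in\cS_V(G)$. A function is determined by its zeta integrals. This gives uniqueness, and it shows that the transform attached to $\psi^{-1}$ is inverse to the one attached to $\psi$.

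For tempered $\tau$ the function $L(s,V(\phi_\tau))$ has no pole in $\mathrm{Re}(s)>0$. By Lemma~\ref{test}(c), the series $\tau(\varphi;q^{-1/(2d)})$ converges uniformly on the finitely many compact families of tempered representations on which it can be nonzero. The last assertion now follows from the Plancherel formula and the equality $|\gamma(\frac12,V(\phi_\tau),\psi)|=1$.
\end{proof}

This proves part (ii) of the Theorem.

\section{Computation of the Local $L$-Functions}

Lemma~\ref{test} bounds the poles of the zeta integrals of an arbitrary irreducible representation. In this section we show that the bound is attained.

\subsection{Jacquet modules}

We identify both the characters and the cocharacters of the diagonal tori of $G$ and $\hat G$ with $\Z^m$, with its standard pairing. Let $P=MU$ be a standard parabolic subgroup of $G$, with modulus character $\delta$ and opposite $\bar P=M\bar U$. Let $\hat P\subset\hat G$ be the block upper triangular group with Levi factor $\hat M$, and let $\fu$ be the Lie algebra of its unipotent radical. An element of $M(\cO)\varpi^\lambda M(\cO)$ is \emph{$n$-deep} if $\langle\alpha,\lambda\rangle\geq n$ for all roots $\alpha$ of $U$.

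\begin{theorem}[Casselman, Bernstein]\label{casselman}
Let $\pi$ be admissible. The Jacquet modules $\pi_U$ and $\tilde\pi_{\bar U}$ are contragredient to each other, and the maps $\pi^K\to\pi_U^{K\cap M}$ and $\tilde\pi^K\to\tilde\pi_{\bar U}^{K\cap M}$ are onto. There is an integer $n_K\geq1$, independent of $\pi$, such that
\[
 \langle\pi(y)v,\tilde v\rangle=\delta^{1/2}(y)\langle\pi_U(y)v_U,\tilde v_{\bar U}\rangle
\]
for all $v\in\pi^K$, $\tilde v\in\tilde\pi^K$ and all $n_K$-deep $y\in M$.
\end{theorem}

This is \cite[\S\S3--4]{Ca95}. The uniformity in $\pi$ is Bernstein's stabilization theorem, for which see \cite{BeKa15}.

\begin{lemma}\label{jacquet}
Let $\Pi_u$ be a member of a family. Then $(\Pi_u)_U$ has a finite filtration whose successive quotients $\Sigma$ are members of families for $M$. If $\Sigma$ has parameter $(\varrho,N)$, then $\phi_u$ is conjugate to $(\varrho,N+N')$ for some $N'\in\fu$. In general position the $\Sigma$ are irreducible and $(\Pi_u)_U$ is their direct sum.
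\end{lemma}

\begin{proof}
We may assume $G=GL_m(F)$. Let $\Delta=[\rho,\dots,\rho\nu^{\ell-1}]$ be quasi-square-integrable. Its nonzero Jacquet modules along maximal standard parabolic subgroups are
\[
 [\rho\nu^{c},\dots,\rho\nu^{\ell-1}]\otimes[\rho,\dots,\rho\nu^{c-1}]
\]
by \cite[\S9]{Ze80}. Since $N$ raises exponents, the parameter of the first factor is a subrepresentation of that of $\Delta$, and the parameter of the second factor is the quotient.

By the geometric lemma \cite{BeZe77}, the $\Sigma$ are indexed by the ways of cutting each $\Delta_i$, from the top down, into possibly empty pieces $\Delta_{i,1},\Delta_{i,2},\dots$ of suitable total sizes. The $j$th factor of $\Sigma$ is $\Ind(\bigotimes_i\Delta_{i,j}\nu^{u_i})$. This gives the assertion on parameters. In general position these factors are irreducible. The dependence of their central characters on $u_i$ records the sizes of the $\Delta_{i,j}$. So in general position the $\Sigma$ have distinct central characters, and the filtration splits.
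\end{proof}

\subsection{A polynomial attached to the monodromy operator}

Let $G=GL_m(F)$, and let $\pi$ be irreducible with parameter $\phi$. By the Langlands classification, $\pi$ embeds in $\Ind(\Delta_1\otimes\dots\otimes\Delta_t)$, where $\Delta_i\nu^{-e_i}$ is square integrable and $e_1\leq\dots\leq e_t$ are real. Here $\phi=\bigoplus\phi_i$, with $\phi_i$ the parameter of $\Delta_i$. Each $\Delta_i$ embeds in the representation induced from its cuspidal support, listed by decreasing exponent. Putting these lists one after another gives a standard parabolic subgroup $P=MU$ and a cuspidal quotient $\rho=\rho_1\otimes\dots\otimes\rho_r$ of $\pi_U$. We have $\phi=(\varrho,N_\pi)$, where $\varrho:W_F\to\hat M$ is the parameter of $\rho$ and $N_\pi\in\fu$.

Let $A=(\C^\times)^r$ be the center of $\hat M$. For $x\in A$, let $\rho_x$ be the twist of $\rho$ by $y\mapsto\prod x_i^{\deg y_i}$. Its parameter $\varrho_x$ agrees with $\varrho$ on $I$ and sends $\Fr$ to $\varrho(\Fr)x$. We regard $T$ as a scalar matrix in $A$.

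\begin{proposition}\label{kappa}
There is $\kappa\in\C[A]$ with the following properties.
\begin{enumerate}
\item[(i)] If $x\in A$, $N\in\fu$ and $(\varrho_x,N)$ is a parameter, then $b((\varrho_x,N);T)$ divides $\kappa(Tx)$ in $\C[T^{\pm1}]$.
\item[(ii)] $\kappa(T)$ is a nonzero constant multiple of $b(\phi;T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E\subset V$ and $\fn\subset\fu$ be the subspaces fixed by $\varrho(I)$. The Zariski closure $D_0$ of the group generated by $A$ and $\varrho(\Fr)$ is diagonalizable. The group $D=D_0\times\C^\times$ acts on $\fn\times E$ by
\[
 (g,c)(N,v)=(c\,\mathrm{Ad}(g)N,\;gv),
\]
and we let it act on functions by pullback. Put $\theta_x=(\varrho(\Fr)x,q)\in D$. For $N\in\fu$, the pair $(\varrho_x,N)$ is a parameter exactly when $N$ lies in $\fn$ and is fixed by $\theta_x$. Let $\fn_0$ be the fixed space of $\theta_1$ in $\fn$, and let $\fn_1$ be the sum of the other eigenspaces. Put
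\[
 Y=\{(N,v)\in\fn_0\times E\mid Nv=0\}.
\]
This is a $D$-stable closed cone. The minimal free resolution of $\C[Y]$ over $\C[\fn_0\times E]$ can be chosen $D$-equivariant. Tensor it with the Koszul resolution of the origin of $\fn_1$. The result is a finite resolution $\C[\fn\times E]\otimes B_\bullet$ of $\C[Y]$, in which the $B_j$ are finite-dimensional representations of $D$. Define
\[
 \kappa(x)=\sum_j(-1)^j\Tr(\theta_x\mid B_j).
\]

Let $(\varrho_x,N)$ be as in (i), and let $E_N$ be the kernel of $N$ on $E$. Specializing the resolution at $N$ gives a complex $\C[E]\otimes B_\bullet$, with homology modules $H_j$. It carries commuting actions of $\theta_x$ and of the scalar matrices, since these fix $N$. The weight spaces of the scalar matrices are finite-dimensional. Taking graded traces gives an identity of Laurent series
\begin{equation}\label{euler}
 \frac{\kappa(Tx)}{z((\varrho_x,N);T)}=\sum_j(-1)^j\Tr(\theta_{Tx}\mid H_j).
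\end{equation}
Each $H_j$ is a finitely generated $\C[E]$-module supported in $E_N$. So it has a finite equivariant filtration by finitely generated $\C[E_N]$-modules. By the syzygy theorem its graded trace is a Laurent polynomial divided by $\det(1-\theta_{Tx}\mid E_N)$. This determinant is $L(s,V(\varrho_x,N))^{-1}$, which proves (i).

For (ii), let $C$ be the centralizer of $\varrho(W_F)$ in $\hat P$. It acts on $\fn_0$ and on $E$. We claim that the $C$-orbit of $N_\pi$ is open in $\fn_0$. Consider the Weil--Deligne representation $X=\bigoplus_{i\leq j}\Hom(\phi_j,\phi_i)$, whose monodromy operator is $\mathrm{ad}\,N_\pi$. The constituents of each $\phi_i|_{W_F}$ are distinct and are listed by decreasing exponent. Hence $\mathrm{Lie}(C)$ is the subspace of $X$ on which $W_F$ acts trivially, and $\fn_0$ is the subspace on which $W_F$ acts by $|\cdot|$. Each $\Hom(\phi_j,\phi_i)$ is a tempered representation twisted by $|\cdot|^{e_i-e_j}$, and $e_i-e_j\leq0$. So all constituents of the cokernel of $\mathrm{ad}\,N_\pi$ on $X$ have exponent at most $0$, and $|\cdot|$ is not among them. Thus $\mathrm{ad}\,N_\pi$ maps $\mathrm{Lie}(C)$ onto $\fn_0$, which proves the claim.

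Over this open orbit $Y$ is a vector bundle, so $Y$ is flat over $\fn_0$ near $N_\pi$. For $x=1$ and $N=N_\pi$ we therefore have $H_j=\C[E_{N_\pi}]\otimes\wedge^j\fn_1^*$. The right side of \eqref{euler} is then $\det(1-\theta_1\mid\fn_1)\,L(s,V(\phi))$, and the determinant is nonzero.
\end{proof}

\subsection{The greatest common divisor}

\begin{theorem}\label{gcd}
Let $\pi$ be an irreducible admissible representation of $G=GL_m(F)$ with parameter $\phi$. The integrals $Z(s,\varphi,f)$, for $\varphi\in\cS_V(G)$ and $f$ a matrix coefficient of $\pi$, span $L(s,V(\phi))\,\C[T^{\pm1}]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{test}(d) and stability under translations, the quotients of these integrals by $L(s,V(\phi))$ span an ideal of $\C[T^{\pm1}]$. Given $T_0\in\C^\times$, we must find a quotient which does not vanish at $T_0$.

Let $A_\rho$ be the finite group of $a\in A$ with $\rho_a\simeq\rho$. For $a\in A_\rho$ the parameters $\varrho_{ax}$ and $\varrho_x$ are conjugate under $\hat M$. So the functions with property (i) of Proposition~\ref{kappa} form an $A_\rho$-stable ideal of $\C[A]$. Choose $c\in\C[A]$ with $c(T_0)=1$ and $c(aT_0)=0$ for $1\neq a\in A_\rho$, and put
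\[
 \kappa'(x)=\sum_{a\in A_\rho}c(ax)\kappa(ax).
\]
Then $\kappa'$ has property (i). Each $\kappa(aT)/b(\phi;T)$ is a Laurent polynomial, so by property (ii) of $\kappa$, the Laurent polynomial $\kappa'(T)/b(\phi;T)$ does not vanish at $T_0$.

Being $A_\rho$-invariant, $\kappa'$ is an element of the Bernstein center of $M$, supported on the component of $\rho$. Choose $K$ with $\rho^{K\cap M}\neq0$. Let $h_M$ be a translate of $\kappa'*e_{K\cap M}\in\cH(M)$ by a central element of $M$, chosen so that its support is $n_K$-deep. For irreducible $\sigma$, the operator $\sigma(h_M;T)$ vanishes unless $\sigma\simeq\rho_x$ for some $x$. In that case it is $\kappa'(Tx)\sigma(e_{K\cap M})$ times a nonzero monomial in $T$. Put
\[
 h=\int_Mh_M(y)\,\delta^{-1/2}(y)\,(e_K\,y\,e_K)\,dy\in\cH(G),\qquad\varphi=z^{-1}*h.
\]
Let $\tau$ be irreducible, and let $v\in\tau^K$ and $\tilde v\in\tilde\tau^K$. Theorem~\ref{casselman} gives
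\begin{equation}\label{quotient}
 \frac{\langle\tau(\varphi;T)v,\tilde v\rangle}{L(s,V(\phi_\tau))}
 =\frac{\langle\tau_U(h_M;T)v_U,\tilde v_{\bar U}\rangle}{b(\phi_\tau;T)}.
\end{equation}

Suppose that $\tau$ is a member of a family in general position. By Lemma~\ref{jacquet}, $\tau_U$ is semisimple, and if it contains $\rho_x$, then $\phi_\tau\simeq(\varrho_x,N)$ with $N\in\fu$. Property (i) shows that \eqref{quotient} is a Laurent polynomial. Hence $\varphi\in\cS_V(G)$ by Lemma~\ref{test}.

Now take $\tau=\pi$. Since $\rho$ is a quotient of $\pi_U$, Theorem~\ref{casselman} lets us choose $v$ and $\tilde v$ with $\tilde v_{\bar U}\in\tilde\rho$ and $\langle v_U,\tilde v_{\bar U}\rangle=1$. Then \eqref{quotient} is $\kappa'(T)/b(\phi;T)$ times a nonzero monomial, and does not vanish at $T_0$.
\end{proof}

With Proposition~\ref{converge}, this proves part (i) of the Theorem.

\section{Asymptotics and Support of Schwartz Functions}

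Let $\fW_G$ be the Weyl group of $G$. Let $\cC\subset\mathbb{R}^m$ be the convex cone generated by the weights of $V$. It is $\fW_G$-stable. For $V=\wedge^2$ it is given by the inequalities $0\leq2\lambda_i\leq\lambda_1+\dots+\lambda_m$. For a function $\varphi$ on $G$ put
\[
 \Lambda_G(\varphi)=\{\lambda\in\Z^m\mid\varphi\text{ is not identically zero on }K_0\varpi^\lambda K_0\}.
\]
This set is $\fW_G$-stable. We call one subset of $\mathbb{R}^m$ \emph{near} another if it lies within a bounded distance of it. A polyhedron is the sum of a polytope and its recession cone. So a set is near a cone given by finitely many inequalities $\langle\omega_i,\cdot\rangle\leq0$ if and only if each $\omega_i$ is bounded above on it.

\subsection{The asymptotics map}

\begin{theorem}[Bernstein; Bezrukavnikov and Kazhdan]\label{asymp}
Let $P=MU$ be a standard parabolic subgroup of $G$. There is a linear map $h\mapsto h_P$ from $\cH(G)$ to $C^\infty(M)$ with the following properties.
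\begin{enumerate}
\item[(i)] After enlarging $n_K$, we have $h(y)=\delta^{1/2}(y)h_P(y)$ for all $K$-bi-invariant $h$ and all $n_K$-deep $y\in M$.
\item[(ii)] If $h'(g)=h(\bar u y_1gy_2u)$ with $\bar u\in\bar U$, $u\in U$ and $y_1,y_2\in M$, then $h'_P(y)=\delta^{1/2}(y_1y_2)h_P(y_1yy_2)$.
\item[(iii)] Every dominant weight of $G$ is bounded above on $\Lambda_M(h_P)$.
\end{enumerate}
\end{theorem}

See \cite[\S\S4--5 and Proposition~7.1]{BeKa15}, and also \cite[\S5]{SaVe17}. Those references attach to $h$ a function on $(G/\bar U\times U\backslash G)/M$, equivariantly for $G\times G$, and $\delta^{1/2}h_P$ is its restriction to $M$. They show that regular functions on this variety are bounded on its support. Statement (iii) is this fact for the matrix coefficients of the $\bar U$-invariants in algebraic representations of $G$. From now on $n_K$ is chosen to work for all $P$.

An element $\mu\in\Z^m$ fixed by $\fW_M$ is both an algebraic character of $M$ and a central cocharacter of $\hat M$. We write $V^\mu$ for its fixed space in $V$, which is a representation of $\hat M$. The \emph{level} of $y\in M$ is $\val\mu(y)$. For a function $\xi$ on $M$, we write $\xi^{[c]}$ for its restriction to level $c$, extended by zero.

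\begin{lemma}\label{levels}
Suppose that $\mu\leq0$ on $\cC$, and let $\xi\in\cS_V(M)$. Then $\xi^{[c]}\in\cS_{V^\mu}(M)$ for all $c$, and $\xi^{[c]}=0$ for $c$ large.
\end{lemma}

\begin{proof}
A family $\Sigma_u$ for $M$ is stable under twisting by $X^{\val\mu}$ for $X\in\C^\times$. Write $V=\bigoplus_{j\geq0}V_j$, where $\mu$ has weight $-j$ on $V_j$. Lemma~\ref{test}(c) gives an identity of Laurent series in $T$,
\[
 \sum_c\Sigma_u(\xi^{[c]};T)X^c=B(u,X,T)\prod_{j\geq0}\det\bigl(1-T^dX^{-j}\Fr\mid(V_j)^I_N\bigr)^{-1},
\]
where $B$ has entries in $\C[\cD][X^{\pm1},T^{\pm1}]$. The factor with $j=0$ is $L(s,V^\mu(\phi_u))$. The other factors are power series in $X^{-1}$ with coefficients in $\C[\cD][T]$. Comparing coefficients of $X^c$ proves the first assertion. It also shows that $\xi^{[c]}$ acts by zero on $\Sigma_u$ for $c$ large. Only finitely many families matter, so the second assertion follows.
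\end{proof}

\begin{proposition}\label{germ}
Let $\varphi\in\cS_V(G)$ be $K$-bi-invariant. Let $\mu\in\Z^m$ be dominant, fixed by $\fW_M$, and $\leq0$ on $\cC$.
\begin{enumerate}
\item[(i)] The function $\varphi$ vanishes at all $n_K$-deep $y\in M$ of sufficiently large level.
\item[(ii)] Suppose that $\langle\mu,\alpha\rangle>0$ for all roots $\alpha$ of $U$. For each $c$ there is $\varphi'\in\cS_{V^\mu}(M)$, supported in level $c$, such that $\varphi=\delta^{1/2}\varphi'$ at all $n_K$-deep elements of level $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k\in K_0$ define the constant term
\[
 \varphi^k(y)=\delta^{-1/2}(y)\int_{\bar U}\varphi(y\bar uk)\,d\bar u.
\]
It lies in $\cH^+(M)$ and depends only on $kK$. Let $\sigma$ be an irreducible representation of $M$, and put $\tau=\Ind_{\bar P}^G\sigma$. For $v\in\tau$, the Iwasawa decomposition gives
\[
 (\tau(\varphi;T)v)(1)=\int_{K_0}\sigma(\varphi^k;T)\,v(k)\,dk.
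\]
Taking $v$ supported in a small neighborhood of $\bar Pk$, we see that the entries of $\sigma(\varphi^k;T)$ are entries of $\tau(\varphi;T)$. If $\sigma$ is a member of a family in general position, then $\tau$ is irreducible and has the same parameter as $\sigma$. Hence $\varphi^k\in\cS_V(M)$ by Lemma~\ref{test}.

Let $\ell_g$ denote left translation, and put $\eta_k=(\ell_ke_K)_P$. We have $\varphi_n=\int_G\varphi_n(g)\,\ell_ge_K\,dg$, which is a finite sum. Writing $g=y\bar uk$ and using Theorem~\ref{asymp}(ii), we get $(\varphi_n)_P=\int_{K_0}(\varphi^k)_n*\eta_k\,dk$. By Theorem~\ref{asymp}(i), for $n_K$-deep $y$,
\[
 \varphi(y)=\delta^{1/2}(y)\sum_n\int_{K_0}\bigl((\varphi^k)_n*\eta_k\bigr)(y)\,dk.
\]
The level is bounded above on the support of $\varphi^k$ by Lemma~\ref{levels}, and on the support of $\eta_k$ by Theorem~\ref{asymp}(iii). This proves (i).

Under the hypothesis of (ii), each $\eta_k^{[c]}$ has compact support. Indeed, any $\omega\in\Z^m$ has a $\fW_M$-conjugate which is dominant for $M$, and adding a large multiple of $\mu$ makes that conjugate dominant for $G$. So every $\omega$ is bounded above on the $\fW_M$-stable set $\Lambda_M(\eta_k^{[c]})$, which is therefore finite. Now take
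\[
 \varphi'=\int_{K_0}\sum_{c'+c''=c}(\varphi^k)^{[c']}*\eta_k^{[c'']}\,dk.
\]
This is a finite sum, and it lies in $\cS_{V^\mu}(M)$ by Lemma~\ref{levels}.
\end{proof}

\subsection{The support}

\begin{theorem}\label{support}
If $\varphi\in\cS_V(G)$, then $\Lambda_G(\varphi)$ is near $\cC$.
\end{theorem}

\begin{proof}
Let $\varphi$ be $K$-bi-invariant, and let $\omega\in\Z^m$ be $\leq0$ on $\cC$. We must bound $\langle\omega,\lambda\rangle$ above for $\lambda\in\Lambda_G(\varphi)$. Replacing $\omega$ and $\lambda$ by their dominant conjugates does not decrease the pairing, so we may take both dominant.

Let $P=MU$ be the standard parabolic subgroup for which the simple roots of $M$ are the simple roots $\alpha$ with $\langle\alpha,\lambda\rangle<n_K$. Then $\varpi^\lambda$ is $n_K$-deep. The average $\omega_M$ of $\omega$ over $\fW_M$ is dominant and $\leq0$ on $\cC$. The difference $\omega-\omega_M$ is a combination of simple roots of $M$, so its pairing with $\lambda$ is bounded. To bound $\langle\omega_M,\lambda\rangle$ above, apply Proposition~\ref{germ}(i) to the finitely many functions $g\mapsto\varphi(kgk')$ with $k,k'\in K_0$, taking for $\mu$ a positive integral multiple of $\omega_M$. There are finitely many $P$, so the proof is complete.
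\end{proof}

\section{Multiplication by Functions on the Monoid}

Call an algebraic representation $R$ of $G$ over $F$ \emph{positive} if all its weights are $\geq0$ on $\cC$. The matrix coefficients of the positive representations span a finitely generated algebra. Its spectrum is the reductive monoid $\cM_V$ of \cite{BrKa00,Ng20}; see \cite{Ri98} for reductive monoids in arbitrary characteristic. A suitable positive $R$ embeds $\cM_V$ as a closed subvariety of $\End(R)$.

By Theorem~\ref{support}, each positive $R$ is bounded on the support of any $\varphi\in\cS_V(G)$. This is the first half of part (iii) of the Theorem. For the second half, let $\cA_V(G)$ be the span of the functions $g\mapsto\Phi(R(g))$, where $R$ is positive and $\Phi\in C_c^\infty(\End(R))$. It contains the constants, and each of its elements is bi-invariant under some $K$. We have to show that multiplication by $\cA_V(G)$ preserves $\cS_V(G)$.

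\subsection{Representations whose weights vanish on the cone}

\begin{lemma}\label{flat}
Suppose that all weights of $R$ vanish on $\cC$, and let $\Phi\in C_c^\infty(\End(R))$. If $\varphi\in\cS_V(G)$, then $(\Phi\circ R)\varphi\in\cS_V(G)$.
\end{lemma}

\begin{proof}
Write $G=G'\times G''$, where $G''$ is the product of those blocks all of whose roots vanish on $\cC$. Let $Z''$ be the center of $G''$, and put $H=G'\times Z''$. The span of $\cC$ is $\fW_G$-stable, so it contains all coroots of $G'$. Hence the derived group of $G'$ acts trivially in $R$, and $H$ acts as a direct sum of algebraic characters. Let $\chi_1,\dots,\chi_r$ be the distinct characters that occur.

On the dual side, the derived group of $\hat G''$ acts trivially on $V$. So $V$ is a representation of $\hat H$, and the central cocharacters $\chi_j$ of $\hat H$ act trivially on it. Let $\pi'\otimes\pi''$ be an irreducible representation of $G$, and let $\omega''$ be the central character of $\pi''$. It follows that the $L$-function of $\pi'\otimes\pi''$ depends only on the representation $\pi'\otimes\omega''$ of $H$. It also follows that this $L$-function is unchanged when $\pi'\otimes\omega''$ is twisted by a character
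\begin{equation}\label{twist}
 \eta=\prod_j\eta_j\circ\chi_j,
\end{equation}
where the $\eta_j$ are smooth characters of $F^\times$.

By Theorem~\ref{support}, $R$ maps the support of $\varphi$ into a compact open subset $\Omega$ of $GL(R)$. The same theorem shows that the projection of the support to $G''$ is compact modulo $Z''$. Embed $(F^\times)^r$ in $GL(R)$ as the scalars on the isotypic spaces of $H$. For $n$ large, the translates of $\Omega$ by $(\varpi^{n\Z})^r$ are disjoint. Extend $\Phi|_\Omega$ periodically to these translates and by zero elsewhere. Then decompose it under the compact group $(F^\times/\varpi^{n\Z})^r$. This shows that on the support of $\varphi$, the function $\Phi\circ R$ is a finite sum of locally constant functions $\beta$ such that $\beta(hg)=\eta(h)\beta(g)$ for $h\in H$, with $\eta$ as in \eqref{twist}.

Let $f'$ and $f''$ be matrix coefficients of $\pi'$ and $\pi''$. Then
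\[
 \beta\cdot(f'\otimes f'')=(\eta f')\otimes(\beta f''),
\]
and $\beta f''$ transforms under $Z''$ by $\eta\omega''$. The irreducible representations of $G''$ with central character $\eta\omega''$ separate the elements of $C_c^\infty(G'',(\eta\omega'')^{-1})$. By duality, on any open set which is compact modulo $Z''$, the function $\beta f''$ is a finite sum of their matrix coefficients. So $Z(s,(\Phi\circ R)\varphi,f'\otimes f'')$ is a finite sum of zeta integrals of $\varphi$ against irreducible representations with the same $L$-function as $\pi'\otimes\pi''$. Lemma~\ref{test}(d) finishes the proof.
\end{proof}

\subsection{The faces of the cone}

For a face $\cC'$ of $\cC$, let $\lambda(\cC')$ be the sum of the weights of $V$ that lie in $\cC'$. It belongs to the relative interior of $\cC'$, and it has the same stabilizer in $\fW_G$ as $\cC'$.

\begin{lemma}\label{face}
Suppose that $\lambda'=\lambda(\cC')$ is dominant. Let $P=MU$ be the standard parabolic subgroup such that the roots of $M$ are those vanishing on $\lambda'$.
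\begin{enumerate}
\item[(i)] There is $\mu\in\Z^m$, fixed by $\fW_M$ and $\leq0$ on $\cC$, whose zero set in $\cC$ is $\cC'$.
\item[(ii)] Every root $\alpha$ of $U$ satisfies $\langle\mu,\alpha\rangle>0$ and is $\geq0$ on $\cC'$.
\item[(iii)] The weights of $V^\mu$ generate $\cC'$, and $\fu$ annihilates $V^\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $\cC'$ is $\fW_M$. For (i), sum an integral supporting form of $\cC'$ over $\fW_M$. Let $s_\alpha$ be the reflection in a root $\alpha$ of $U$. For $\lambda\in\cC'$ we have
\[
 0\geq\langle\mu,s_\alpha\lambda\rangle=-\langle\alpha,\lambda\rangle\langle\mu,\alpha\rangle.
\]
For $\lambda=\lambda'$ the inequality is strict, because $s_\alpha\lambda'$ lies in the relative interior of a different face of the same dimension. Since $\langle\alpha,\lambda'\rangle>0$, both parts of (ii) follow. A face of $\cC$ is generated by the weights that it contains. Finally, $\fu$ raises $\mu$-weights by (ii), and $\mu$ has no positive weight on $V$. This proves (iii).
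\end{proof}

\begin{theorem}\label{local}
If $\beta\in\cA_V(G)$ and $\varphi\in\cS_V(G)$, then $\beta\varphi\in\cS_V(G)$.
\end{theorem}

\begin{proof}
We use induction on $\dim V$, for all $G$ at once. The case $V=0$ follows from Proposition~\ref{converge}. Let $\cS'$ be the span of all products $\beta\varphi$. It contains $\cS_V(G)$.

Let $\beta=\Phi\circ R$. The cocharacter $\lambda(\cC)$ is central, so we can write $R=R_0\oplus R_1$, where it has weight zero on $R_0$ and positive weights on $R_1$. The weights of $R_0$ vanish on $\cC$, and no weight of $R_1$ vanishes identically on $\cC$. Put $\beta_0(g)=\Phi(R_0(g)\oplus0)$. By Lemma~\ref{flat}, $\beta_0\varphi\in\cS_V(G)$. Since $\Phi$ is uniformly locally constant, $\beta=\beta_0$ on $K_0\varpi^\lambda K_0$ as soon as $\langle\omega,\lambda\rangle$ is large for all weights $\omega$ of $R_1$. By Theorem~\ref{support}, $\Lambda_G((\beta-\beta_0)\varphi)$ is therefore near the union of the proper faces of $\cC$. It remains to prove the following assertion.

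\vskip.05in
\noindent\emph{If $\xi\in\cS'$ and $\Lambda_G(\xi)$ is near a $\fW_G$-stable union $\Theta$ of proper faces of $\cC$, then $\xi\in\cS_V(G)$.}
\vskip.05in

We use a second induction, on the number of faces contained in $\Theta$. If $\Theta$ is empty, then $\xi=0$. Otherwise choose a maximal face $\cC'$ in $\Theta$ with $\lambda'=\lambda(\cC')$ dominant, and take $P=MU$ and $\mu$ from Lemma~\ref{face}. Write $\xi=\sum\beta_i\varphi_i$, and choose $K$ so that all $\beta_i$ and $\varphi_i$ are $K$-bi-invariant. Let $\Lambda_G(\xi)$ lie within distance $c_0$ of $\Theta$.

The dual cone of $\cC'$ is $\fW_M$-stable. So there is a sum $R'$ of Weyl modules of $M$ whose weights generate it. Choose an integer $c$ such that $\langle\omega,\lambda\rangle\geq-c$ for all weights $\omega$ of $R'$ and all $\lambda$ within distance $c_0$ of $\cC'$. For $n\geq0$, let $\Xi$ be the union of the double cosets $M(\cO)\varpi^\lambda M(\cO)$ such that
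\begin{equation}\label{region}
 \langle\omega,\lambda-n\lambda'\rangle\geq-c\quad\text{for all weights }\omega\text{ of }R'.
\end{equation}
In an integral basis of weight vectors, $y\in\Xi$ says that the entries of $R'(\varpi^{-n\lambda'}y)$ lie in $\varpi^{-c}\cO$. Hence the characteristic function $1_\Xi$ lies in $\cA_{V^\mu}(M)$. The vectors $\lambda-n\lambda'$ in \eqref{region} are near $\cC'$, uniformly in $n$. So $\Xi$ meets only finitely many levels. By Lemma~\ref{face}(ii) we can also fix $n$ so large that $\Xi$ is $n_K$-deep.

For $k,k'\in K_0$ and $y\in M$ put
\[
 \xi_{k,k'}(y)=1_\Xi(y)\,\delta^{-1/2}(y)\,\xi(kyk').
\]
By Proposition~\ref{germ}(ii), each function $\delta^{-1/2}(y)\varphi_i(kyk')$ agrees on $\Xi$ with an element of $\cS_{V^\mu}(M)$. Each function $\beta_i(kyk')$ lies in $\cA_{V^\mu}(M)$, since $\cC'\subset\cC$. As $\dim V^\mu<\dim V$, the first induction gives $\xi_{k,k'}\in\cS_{V^\mu}(M)$.

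Let $\xi'\in\cH^+$ be the restriction of $\xi$ to $K_0\Xi K_0$. We show that $\xi'\in\cS_V(G)$. If $\lambda$ is dominant for $M$ and $\varpi^\lambda$ is $1$-deep, then $\lambda$ is dominant for $G$ and has the same stabilizer in $\fW_M$ and in $\fW_G$. The usual formula for volumes of double cosets then gives
\[
 \mathrm{vol}(K_0\varpi^\lambda K_0)=c_1\,\delta^{-1}(\varpi^\lambda)\,\mathrm{vol}(M(\cO)\varpi^\lambda M(\cO)),
\]
with $c_1$ independent of $\lambda$. Let $\tau$ be a member of a family in general position, and let $v\in\tau^K$ and $\tilde v\in\tilde\tau^K$. The volume formula and Theorem~\ref{casselman} give
\[
 \langle\tau(\xi';T)v,\tilde v\rangle=c_1\int_{K_0}\int_{K_0}\bigl\langle\tau_U(\xi_{k,k'};T)(k'v)_U,\;(k^{-1}\tilde v)_{\bar U}\bigr\rangle\,dk\,dk',
\]
where $K_0$ has volume one and the integral is a finite sum. By Lemma~\ref{jacquet}, $\tau_U$ is a direct sum of irreducible representations $\Sigma$. So the right side lies in the sum of the spaces $L(s,V^\mu(\phi_\Sigma))\C[T^{\pm1}]$. By Lemma~\ref{jacquet} and Lemma~\ref{face}(iii), each $V^\mu(\phi_\Sigma)$ is a Weil--Deligne subrepresentation of $V(\phi_\tau)$. Hence all these spaces lie in $L(s,V(\phi_\tau))\C[T^{\pm1}]$, and $\xi'\in\cS_V(G)$ by Lemma~\ref{test}.

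It follows that $\xi-\xi'\in\cS'$. Suppose that $\lambda\in\Lambda_G(\xi-\xi')$ is within distance $c_0$ of $\cC'$. Then $\lambda$ violates \eqref{region} for some $\omega$. By the choice of $c$ we must have $\langle\omega,\lambda'\rangle>0$, so $\omega$ cuts out a proper face of $\cC'$. Moreover $\langle\omega,\lambda\rangle<n\langle\omega,\lambda'\rangle-c$. So the set of such $\lambda$ is near the union of the proper faces of $\cC'$. By $\fW_G$-invariance, $\Lambda_G(\xi-\xi')$ is near the union of the faces in $\Theta$ other than the conjugates of $\cC'$. The second induction gives $\xi-\xi'\in\cS_V(G)$, and so $\xi\in\cS_V(G)$.
\end{proof}

This completes the proof of the Theorem.

\section{The Relationship with the Classical Integrals}

From now on $G=GL_m(F)$.

\subsection{The Jacquet--Shalika integrals}

Let $F$ have characteristic zero, and let $V=\wedge^2$, so that $d=2$. Let $N_m$ be the group of upper triangular unipotent matrices, with the usual character $\psi$. For $m=2n$, a Whittaker function $W$ and $\Phi\in C_c^\infty(F^n)$, the Jacquet--Shalika integral $J(s,W,\Phi)$ is
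\[
 \int_{N_n\backslash GL_n}\int W\left(w\begin{pmatrix}g&Xg\\&g\end{pmatrix}\right)\psi^{-1}(\Tr X)\,\Phi(e_ng)\,|\det g|^s\,dX\,dg.
\]
Here $X$ runs over the $n\times n$ matrices modulo the upper triangular ones, and $e_n=(0,\dots,0,1)$. The permutation $w$ sends $i$ to $2i-1$ and $n+i$ to $2i$. For $m=2n+1$ the argument of $W$ is placed in the upper left corner, $\Phi$ is omitted, and the exponent $s$ becomes $s-1$. We use the same notation in both cases.

\begin{theorem}\label{lift}
Given $K$ and $\Phi$, there are an open subgroup $K'\subset K$ and a $K'$-bi-invariant $\varphi\in\cS_{\wedge^2}(G)$ with the following property. For every right $K$-invariant Whittaker function $W$ of a representation of finite length,
\[
 J(s,W,\Phi)=Z(s,\varphi,f_W),
\]
where $f_W=e_{K'}*W$ is a matrix coefficient of that representation.
\end{theorem}

\begin{proof}
Let $\Gamma=\mathrm{ind}_{N_m}^G\psi^{-1}$, with compact induction. Let $G$ act on $\Gamma$ and on $\cH$ by right translation. Both spaces are graded by $\deg$.

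For $W$ right $K$-invariant and $|\det g|$ fixed, the integrand of $J$ is supported in a compact set which does not depend on $W$. This set is empty when $|\det g|$ is large. See \cite[\S\S7,~9]{JaSh90} or \cite[\S2.3]{Jo20}. So there are $\xi_j\in\Gamma^K$, of degree $j$ and zero for $j\ll0$, such that
\[
 J(s,W,\Phi)=\sum_jT^j\int_{N_m\backslash G}\xi_j(g)W(g)\,dg
\]
for all such $W$. The $\xi_j$ lie in the sum $\Gamma_0$ of the finitely many Bernstein components of $\Gamma$ that have $K$-fixed vectors. This summand is stable under multiplication by unramified characters, so it is graded. It is finitely generated by \cite{BuHe03} and projective by \cite{ChSa19}.

The map $\cH\to\Gamma$ which sends $h$ to $g\mapsto\int_{N_m}h(ug)\psi(u)\,du$ is equivariant and onto, and it preserves degrees. So it has an equivariant section $\iota$ over $\Gamma_0$. Replacing $\iota(\xi)$ by $\iota(\xi)_j$ for $\xi$ of degree $j$, we may assume that $\iota$ preserves degrees. By finite generation, the image of $\iota$ is left invariant under some open subgroup $K'\subset K$. Then $\varphi=\sum_j\iota(\xi_j)$ is a $K'$-bi-invariant element of $\cH^+$, and it satisfies the stated identity.

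It remains to see that $\varphi\in\cS_{\wedge^2}(G)$. Let $\tau$ be irreducible and generic, with Whittaker functions $W_v$, and fix $\tilde v\in\tilde\tau$. The form $(\xi,v)\mapsto\langle\tau(\iota(\xi))v,\tilde v\rangle$ on $\Gamma_0\times\tau$ is $G$-invariant. By uniqueness of the Whittaker model it is a constant multiple of $\int_{N_m\backslash G}\xi W_v$. Hence, for $v\in\tau^K$, the series $\langle\tau(\varphi;T)v,\tilde v\rangle$ is a constant multiple of $J(s,W_v,\Phi)$. By \eqref{Jo} for $\tau$, it lies in $L(s,\wedge^2(\phi_\tau))\C[T^{\pm1}]$.
\end{proof}

Since $L(s,\wedge^2(\phi))$ is a function of $T^2=q^{-s}$, restriction to even degrees preserves $\cS_{\wedge^2}(G)$. By Theorem~\ref{gcd}, the functions supported in even degrees give the ideal $L(s,\wedge^2(\phi))\C[q^{\pm s}]$ for every irreducible $\pi$. For generic $\pi$ this is $\mathcal{J}(\pi)$. For non-generic $\pi$ it is the ideal that \cite{Jo20} obtains from the standard module.

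\subsection{The Godement--Jacquet integrals}

\begin{proposition}
Let $F$ have any characteristic, and let $V$ be the standard representation. Then $\cS_V(G)=\nu^{(m-1)/2}C_c^\infty(\mathrm{Mat}_m(F))$, and under this identification the transform of Proposition~\ref{fourier} is the additive Fourier transform.
\end{proposition}

\begin{proof}
By \cite{GoJa72} and the local Langlands correspondence, the right side is contained in $\cS_V(G)$, and the two transforms agree on it. For $\varphi\in\cS_V(G)$ put $\Phi=\nu^{-(m-1)/2}\varphi$. Up to a constant, the norm of $\nu^{1/2}\varphi$ in $L^2(G)$ is the norm of $\Phi$ in $L^2(\mathrm{Mat}_m(F))$. Both transforms are isometries for this norm, so by density they agree on all of $\cS_V(G)$. By Theorem~\ref{support}, $\Phi$ and its additive Fourier transform both have bounded support. Hence $\Phi\in C_c^\infty(\mathrm{Mat}_m(F))$.
\end{proof}

\begin{thebibliography}{99}

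\bibitem{Be84} J. Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P. Deligne), Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 1--32.

\bibitem{BeZe77} J. Bernstein and A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 441--472.

\bibitem{BBFK} R. Bezrukavnikov, A. Braverman, M. Finkelberg, and D. Kazhdan, \emph{Schwartz spaces, local $L$-factors and perverse sheaves}, preprint, 2023.

\bibitem{BeKa15} R. Bezrukavnikov and D. Kazhdan, \emph{Geometry of second adjointness for $p$-adic groups}, Represent. Theory \textbf{19} (2015), 299--332.

\bibitem{BNS16} A. Bouthier, B. C. Ng\^o, and Y. Sakellaridis, \emph{On the formal arc space of a reductive monoid}, Amer. J. Math. \textbf{138} (2016), 81--108.

\bibitem{BrKa00} A. Braverman and D. Kazhdan, \emph{$\gamma$-functions of representations and lifting}, Geom. Funct. Anal., Special Volume, Part I (2000), 237--278.

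\bibitem{BuHe03} C. Bushnell and G. Henniart, \emph{Generalized Whittaker models and the Bernstein center}, Amer. J. Math. \textbf{125} (2003), 513--547.

\bibitem{Ca95} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.

\bibitem{ChSa19} K. Y. Chan and G. Savin, \emph{Bernstein--Zelevinsky derivatives: a Hecke algebra approach}, Int. Math. Res. Not. (2019), 731--760.

\bibitem{CoMa15} J. Cogdell and N. Matringe, \emph{The functional equation of the Jacquet--Shalika integral representation of the local exterior-square $L$-function}, Math. Res. Lett. \textbf{22} (2015), 697--717.

\bibitem{Ge25} J. Getz, A. Guti\'errez Terradillos, F. Hosseinijafari, A. Slipper, G. Xi, and H. Yao, \emph{The $\rho$-Fourier transform}, preprint, 2025.

\bibitem{GoJa72} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

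\bibitem{HaTa01} M. Harris and R. Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. 151, Princeton Univ. Press, 2001.

\bibitem{He00} G. Henniart, \emph{Une preuve simple des conjectures de Langlands pour $GL(n)$ sur un corps $p$-adique}, Invent. Math. \textbf{139} (2000), 439--455.

\bibitem{JaSh90} H. Jacquet and J. Shalika, \emph{Exterior square $L$-functions}, Automorphic forms, Shimura varieties, and $L$-functions, Vol. II, Academic Press, 1990, 143--226.

\bibitem{JLST26} D. Jiang, D. Liu, B. Sun, and F. Tian, \emph{Local Jacquet--Shalika integrals and modifying factors}, arXiv:2609.05220.

\bibitem{Jo20} Y. Jo, \emph{Derivatives and exceptional poles of the local exterior square $L$-function for $GL_m$}, Math. Z. \textbf{294} (2020), 1687--1725. Section numbers refer to arXiv:1804.04613.

\bibitem{Jo23} Y. Jo, \emph{Local exterior square and Asai $L$-functions for $GL(n)$ in odd characteristic}, Pacific J. Math. \textbf{322} (2023), 301--340.

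\bibitem{JoYa26} Y. Jo and A. Yadav, \emph{Finite-sum realization of archimedean Asai and exterior-square $L$-factors}, arXiv:2608.12722.

\bibitem{KeRa12} P. K. Kewat and R. Raghunathan, \emph{On the local and global exterior square $L$-functions of $GL_n$}, Math. Res. Lett. \textbf{19} (2012), 785--804.

\bibitem{LRS93} G. Laumon, M. Rapoport, and U. Stuhler, \emph{$\mathcal{D}$-elliptic sheaves and the Langlands correspondence}, Invent. Math. \textbf{113} (1993), 217--338.

\bibitem{Ma14} N. Matringe, \emph{Linear and Shalika local periods for the mirabolic group, and some consequences}, J. Number Theory \textbf{138} (2014), 1--19.

\bibitem{Ng20} B. C. Ng\^o, \emph{Hankel transform, Langlands functoriality and functional equation of automorphic $L$-functions}, Jpn. J. Math. \textbf{15} (2020), 121--167.

\bibitem{Ra26} R. Raghunathan, \emph{On the exterior square $\varepsilon$-factors of $GL_n$}, arXiv:2607.04908.

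\bibitem{Ri98} A. Rittatore, \emph{Algebraic monoids and group embeddings}, Transform. Groups \textbf{3} (1998), 375--396.

\bibitem{Sa18} Y. Sakellaridis, \emph{Inverse Satake transforms}, Geometric aspects of the trace formula, Simons Symposia, Springer, 2018, 321--349.

\bibitem{SaVe17} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\bibitem{Ta79} J. Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 3--26.

\bibitem{Ze80} A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
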